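\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\title[Harnack inequality on propagation sets]{A direct proof of the Harnack
inequality on propagation sets of hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL=\dive(A\nabla)+\langle b,\nabla\rangle$, $A\ge0$, be a hypoelliptic
operator with smooth coefficients. We give a short proof of the inequality of
Kogoj and Polidoro
\[
 \sup_K u\le C\,u(x_0)\qquad\text{whenever }\LL u=0,\ u\ge 0,
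\]
for compact sets $K$ interior to the closure of the propagation set of $x_0$.
The proof needs no Potential Theory, no Green function and no strong maximum
principle. It also works under fewer hypotheses: hypoellipticity is required
of $\LL$ only, and $A$ may vanish at points where $b$ does not.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\R^n$. This note is about the non-negative
solutions of $\LL u=0$ in $\Omega$, where
\begin{equation}\label{operator}
 \LL u=\sum_{i,j=1}^n\partial_{x_i}\big(a_{ij}\,\partial_{x_j}u\big)
 +\sum_{i=1}^n b_i\,\partial_{x_i}u
 =\dive(A\nabla u)+\langle b,\nabla u\rangle .
\end{equation}
The coefficients are real and smooth in $\Omega$, and the matrix $A(x)$ is
symmetric and positive semidefinite at every point. Our hypotheses are:
\begin{itemize}
\item[(H1$'$)] \emph{$\LL$ is hypoelliptic};
\item[(H2$'$)] \emph{there is no point of $\Omega$ at which both $A$ and $b$
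vanish}.
\end{itemize}
Hypoellipticity has its usual local meaning: a distribution $v$ on an open set
$V\subseteq\Omega$ is smooth as soon as $\LL v$ is.

An absolutely continuous curve $\gamma:[0,T]\to\Omega$ is called a
\emph{propagation path} if
\begin{equation}\label{path}
 \gamma'(t)=A(\gamma(t))\,\lambda(t)+\mu(t)\,b(\gamma(t))
 \qquad\text{for a.e. }t,
\end{equation}
with piecewise constant controls $\lambda(t)\in\R^n$ and $\mu(t)\ge0$. In terms
of the vector fields $X_j=\sum_i a_{ji}\partial_{x_i}$ and
$Y=\sum_i b_i\partial_{x_i}$, the right-hand side is
$\sum_j\lambda_jX_j+\mu Y$. The endpoints of the propagation paths that start
at $x_0$ form the \emph{propagation set} $\PP(x_0,\Omega)$.

\begin{theorem}\label{main}
Suppose that \textup{(H1$'$)} and \textup{(H2$'$)} hold. Given $x_0\in\Omega$
and a compact set $K\subset\Omega$ lying in the interior of
$\overline{\PP(x_0,\Omega)}$, there is a constant $C=C(x_0,K,\Omega,\LL)>0$
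such that all non-negative solutions of $\LL u=0$ in $\Omega$ satisfy
\[
 \sup_K u\le C\,u(x_0).
\]
\end{theorem}

Kogoj and Polidoro \cite[Theorem 1]{KP} proved this for bounded $\Omega$ and
coefficients in $C^\infty(\overline\Omega)$, assuming that
\begin{itemize}
\item[(H1)] the formal adjoint $\LL^*$ and all the operators $\LL-\beta$,
$\beta\ge0$, are hypoelliptic;
\item[(H2)] $\inf_\Omega a_{11}>0$.
\end{itemize}
These conditions imply (H1$'$) and (H2$'$), so Theorem \ref{main} contains
their theorem. It also shows that (H2) can be deleted from their statement.

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{main} holds for every operator
\eqref{operator} such that $\LL$ and $\LL^*$ are hypoelliptic.
\end{corollary}

The proof in \cite{KP} belongs to Potential Theory, as do earlier arguments for
evolution operators on Lie groups (see \cite{CNP} and the references in
\cite{KP}). It first shows that the solutions form a Doob harmonic space. This
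rests on Bony's construction of a basis of regular sets and on his weak Harnack
inequality, which is in turn derived from the Green kernel of $\LL-\beta$
\cite{Bony}. Amano's theorem on the propagation of maxima \cite{Amano} then
places $\PP(x_0,\Omega)$ inside the smallest absorbent set containing $x_0$,
and the abstract Harnack inequality \cite[Proposition 6.1.5]{CC} gives the
result. Green kernels also underlie the related Harnack inequalities of
Battaglia, Biagi and Bonfiglioli \cite{BBB}, for formally self-adjoint
operators, and of F\"oldes and Herzog \cite{FH}, whose method is probabilistic.

None of these results is used below. Besides calculus and flows of smooth
vector fields, we need the closed graph theorem, weak-$*$ compactness, and the
Dirichlet problem for \emph{uniformly elliptic} operators in a ball. For
positive solutions with $u(x_0)=1$ we prove three estimates, all uniform
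in $u$:
\begin{enumerate}
\item near $x_0$, the measure of $\{u<3\}$ is bounded from below;
\item hence $\inf_Vu$ is bounded, for each open set $V$ meeting
$\PP(x_0,\Omega)$;
\item hence $u$ is locally bounded wherever $\PP(x_0,\Omega)$ is dense.
\end{enumerate}
The second is an integration by parts. The first and the third both follow by
comparing $u$ with a solution of $(c-\LL)v=f$, where $c$ and $f$ vanish on the
region in which $v$ has to be estimated. This is why no operator other than
$\LL$ has to be hypoelliptic.

Several ideas are borrowed. Elliptic regularization, and the comparison of $u$
with solutions of an equation having a zero order term, come from Bony
\cite[Sections 5 and 7]{Bony}; step (3) is a form of his weak Harnack
inequality, proved here without kernels. Lemma \ref{interior} is classical, and
is a basic tool in \cite{BBB} too. Step (1) is modelled on the first measure
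estimate of the Krylov--Safonov theory \cite{KS}, with Lemma \ref{interior} in
place of Aleksandrov's inequality. Step (2) is a variant of Moser's logarithmic
estimate \cite{Moser}. The idea of proving such estimates along trajectories
appears in Niebel and Zacher \cite{NZ} for parabolic equations, and in
\cite{DMNZ} for kinetic ones.

Section 2 collects the standard facts we rely on. Section 3 constructs the
comparison functions and carries out step (1). Steps (2) and (3) are in
Section 4, and Section 5 gives an example.

\section{Some standard facts}

Balls are open and Euclidean, and their closures are contained in $\Omega$. We
write $|\xi|_A^2=\langle A\xi,\xi\rangle$ and
$\LL^*\varphi=\dive(A\nabla\varphi)-\dive(\varphi b)$.

\subsection{An interior estimate}
Hypothesis (H1$'$) is used through the following lemma.

\begin{lemma}\label{interior}
Let $V\subseteq\Omega$ be open and let $H\subset V$ be compact. There is a
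constant $C$ such that every distributional solution $v\in L^1(V)$ of
$\LL v=0$ in $V$ is smooth and satisfies
\[
 \max_H\big(|v|+|\nabla v|\big)\le C\int_V|v| .
\]
\end{lemma}

\begin{proof}
These solutions form a closed subspace of $L^1(V)$. By (H1$'$) it is contained
in the Fr\'echet space $C^\infty(V)$. The inclusion has closed graph, because
convergence in either space implies convergence of distributions. Hence it is
continuous.
\end{proof}

\subsection{Two polynomials}
Hypothesis (H2$'$) provides, for each $y\in\Omega$, convex polynomials $q$ and
$q^*$ such that
\begin{equation}\label{q}
 q(y)=q^*(y)=0,\qquad \LL q(y)=\LL^*q^*(y)=2 .
\end{equation}
If $A(y)\neq0$, which is always so under (H2), take
$q=q^*=|x-y|^2/\tr A(y)$. If $A(y)=0$, the first derivatives of $A$ vanish at
$y$ as well, since $A\ge0$. In this case take
$q=-q^*=2\langle b(y),x-y\rangle/|b(y)|^2$.

\subsection{Uniformly elliptic equations}
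We quote one result from the classical theory
\cite[Theorems 3.3 and 6.14]{GT}.

\begin{theoremA}
Let $E=\sum\alpha_{ij}\partial_{x_i}\partial_{x_j}+\sum\beta_i\partial_{x_i}$
be uniformly elliptic in a ball $B$. Let its coefficients and the functions
$c\ge0$ and $f$ be Lipschitz on $\overline B$. Then there is
$v\in C^2(\overline B)$ with $(c-E)v=f$ in $B$ and $v=0$ on $\partial B$.
Moreover, if $\psi\in C^2(\overline B)$, $(c-E)\psi\ge0$ in $B$ and $\psi\ge0$
on $\partial B$, then $\psi\ge0$ in $B$.
\end{theoremA}

\section{The solutions of $\LL u=0$ in a small ball}

We begin with the comparison functions. We need neither their uniqueness nor
their continuity at the boundary.

\begin{lemma}\label{comparison}
Let $y\in\Omega$. Every sufficiently small ball $B$ centered at $y$ has the
following property. For all Lipschitz functions $c,f\ge0$ on $\overline B$, the
equation $(c-\LL)v=f$ has a distributional solution $v\in L^\infty(B)$ such
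that
\begin{itemize}
\item[(i)] $v\ge0$ and $\int_Bv\le\int_Bf$;
\item[(ii)] $v\le\psi$ a.e., for every $\psi\in C^2(\overline B)$ with
$(c-\LL)\psi\ge f$ in $B$ and $\psi\ge0$ on $\partial B$;
\item[(iii)] $v\ge\psi$ a.e., for every $\psi\in C^2(\overline B)$ with
$(c-\LL)\psi\le f$ in $B$ and $\psi\le0$ on $\partial B$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w=\delta-q$ and $w^*=\delta-q^*$. By \eqref{q}, we can fix $\delta>0$ so
small that
\[
 w>0,\qquad 0<w^*<1,\qquad \LL w<-1,\qquad \LL^*w^*<-1
\]
at $y$, and hence on $\overline B$ for all small $B$. Since $w$ and $w^*$ are
concave, these inequalities remain true for $\LL_\eps=\LL+\eps\Delta$ and its
adjoint, for every $\eps>0$.

Theorem A gives $v_\eps\in C^2(\overline B)$ with $(c-\LL_\eps)v_\eps=f$ in $B$
and $v_\eps=0$ on $\partial B$. As $(c-\LL_\eps)w\ge1$, the maximum principle
in Theorem A yields $0\le v_\eps\le(\max f)\,w$. It also yields
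\begin{equation}\label{eps}
 v_\eps\le\psi+\eps\,(\max|\Delta\psi|)\,w,\qquad\text{respectively}\qquad
 v_\eps\ge\psi-\eps\,(\max|\Delta\psi|)\,w,
\end{equation}
for $\psi$ as in (ii), respectively (iii). The outer normal derivative
$\partial_\nu v_\eps$ is non-positive, so Green's formula gives
\[
 \int_B\big(w^*\LL_\eps v_\eps-v_\eps\LL_\eps^*w^*\big)
 =\int_{\partial B}w^*\big(|\nu|_A^2+\eps\big)\,\partial_\nu v_\eps\le0 .
\]
Therefore
\begin{equation}\label{mass}
 \int_Bv_\eps\le-\int_Bv_\eps\LL_\eps^*w^*\le-\int_Bw^*\LL_\eps v_\eps
 =\int_Bw^*(f-cv_\eps)\le\int_Bf .
\end{equation}
The $v_\eps$ are uniformly bounded, so along a sequence $\eps\to0$ they have a
weak-$*$ limit $v\in L^\infty(B)$. The equation passes to the limit in the
sense of distributions, and so do the inequalities $v_\eps\ge0$, \eqref{eps}
and \eqref{mass}.
\end{proof}

From now on $x_0\in\Omega$ is fixed, and
\[
 \UU=\{u\in C^\infty(\Omega):\ \LL u=0,\ u>0,\ u(x_0)=1\}.
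\]
\emph{No constant below depends on $u\in\UU$.}

\begin{lemma}\label{measure}
For every sufficiently small ball $B$ centered at $x_0$ there is $m>0$ such
that $|B\cap\{u<3\}|\ge m$ for all $u\in\UU$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_0^\infty(B)$ with $\varphi\le2$, and $\varphi=2$ in a ball
$B'$ centered at $x_0$. Let $v$ be given by Lemma \ref{comparison} with
$c=|\LL\varphi|$ and $f=c\,(3-u)^+$. We have $\varphi-u\le0$ on $\partial B$,
and
\[
 (c-\LL)(\varphi-u)=c\,(\varphi-u)-\LL\varphi\le c\,(2-u)+c\le f .
\]
Thus $v\ge\varphi-u$ by (iii). In $B'$ both $c$ and $f$ vanish, so $\LL v=0$
and $v$ is smooth there. By Lemma \ref{interior} and (i),
\[
 1=\varphi(x_0)-u(x_0)\le v(x_0)\le C\int_{B'}v\le C\int_Bf
 \le3C\,(\max c)\,|B\cap\{u<3\}| .\qedhere
\]
\end{proof}

\section{From the propagation set to the Harnack inequality}

We now carry the information of Lemma \ref{measure} along a propagation path.

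\begin{lemma}\label{propagation}
If an open set $V\subseteq\Omega$ meets $\PP(x_0,\Omega)$, there is a constant
$C_V$ such that $\inf_Vu\le C_V$ for all $u\in\UU$.
\end{lemma}

\begin{proof}
Take a path \eqref{path} from $x_0$ to a point of $V$. If we add a small
positive constant to $\mu$, the solution starting at $x_0$ still stays in
$\Omega$ and ends in $V$, by continuous dependence on parameters. So we may
assume $\mu>0$ and then, after a piecewise linear change of time, $\mu=1$.

Let $\Phi_t$ be the flow of the field $b+A\lambda(t)$, with
$\Phi_0=\mathrm{id}$. On a small open neighborhood $U$ of $x_0$ it is defined
for all $t\in[0,T]$, and $\Phi_T(U)\subseteq V$. Fix $\eta\in C_0^\infty(U)$
equal to $1$ on a ball $B$ to which Lemma \ref{measure} applies, and set
\[
 \eta_t=(\eta\circ\Phi_t^{-1})\,|\det D\Phi_t^{-1}|^{1/2}
 \in C_0^\infty(\Phi_t(U)).
\]
These functions do not depend on $u$. For $0\le t\le T$ they are bounded in
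$C^1$ and supported in a fixed compact subset of $\Omega$.

Given $u\in\UU$, put $M=\inf_Vu$ and $s=F(u)\ge0$, where $F(r)=\log(1+M/r)$.
Since
\[
 F''(r)=\frac1{r^2}-\frac1{(r+M)^2}\ge\Big(\frac1r-\frac1{r+M}\Big)^2=F'(r)^2,
\]
we have $\LL s=F''(u)|\nabla u|_A^2\ge|\nabla s|_A^2$, that is,
\begin{equation}\label{log}
 \langle b,\nabla s\rangle\ge|\nabla s|_A^2-\dive(A\nabla s).
\end{equation}
The function $I(t)=\int s(\Phi_t(x))\,\eta(x)^2\,dx$ is continuous and
piecewise smooth. We differentiate it and change variables, then use
\eqref{log} and integrate by parts. With
$\xi_t=\nabla\eta_t+\frac12\eta_t\lambda(t)$, this gives
\begin{align*}
 I'(t)&=\int\eta_t^2\,\langle b+A\lambda(t),\nabla s\rangle\\
 &\ge\int\Big(\eta_t^2|\nabla s|_A^2+2\eta_t\langle A\nabla s,\xi_t\rangle\Big)
 \ge-\int|\xi_t|_A^2\ge-C .
\end{align*}
Now $s\ge\log(1+M/3)$ on $\{u<3\}$, while $s\le\log2$ on $V$. By Lemma
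\ref{measure},
\[
 m\log(1+M/3)\le I(0)\le I(T)+CT\le(\log2)\int\eta^2+CT,
\]
which bounds $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that $\UU$ is uniformly bounded near each point $y\in K$.
Indeed, $\UU$ is then uniformly bounded on $K$ by compactness. For an arbitrary
solution $u\ge0$ we apply this bound to $(u+\eps)/(u(x_0)+\eps)\in\UU$ and let
$\eps\to0$.

Let $B\subset\overline{\PP(x_0,\Omega)}$ be a ball centered at $y$ to which
Lemma \ref{comparison} applies. Choose $\varphi\in C_0^\infty(B)$ equal to
$2+Nq^*$ near $y$, where $N$ is so large that $\LL^*\varphi(y)>2$; this is
possible by \eqref{q}. Then
\[
 \LL^*\varphi\ge\varphi\ge1\qquad\text{in a ball $B'\subset B$ centered at }y .
\]
Fix $c\in C_0^\infty(B')$ with $0\le c\le1$ and $c=1$ near $y$. By Lemma
\ref{interior}, we only have to bound
\[
 J=\int_Bc\,u
\]
uniformly for $u\in\UU$.

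Let $v$ be given by Lemma \ref{comparison} with this $c$ and with $f=cu$. Since
$(c-\LL)u=f$, properties (i) and (ii) give
\[
 0\le v\le u,\qquad\int_Bv\le J .
\]
Moreover $\LL v=0$ in the open set $W=B\setminus\supp c$, so $v$ is smooth
there. The set $H=\supp\varphi\setminus B'$ is a compact subset of $W$. We test
the equation for $v$ with $\varphi$. As $c\varphi-\LL^*\varphi\le0$ in $B'$, we
get
\begin{equation}\label{test}
 J\le\int_Bf\varphi=\int_Bv\,(c\varphi-\LL^*\varphi)\le C_1\max_Hv,
 \qquad C_1=\int_B|\LL^*\varphi| .
\end{equation}

Fix a compact neighborhood $H'\subset W$ of $H$. By Lemma \ref{interior},
$|\nabla v|\le C_2J$ on $H'$ for some $C_2>0$. Cover $H$ with balls
$V_1,\dots,V_k\subset H'$ of diameter at most $1/(2C_1C_2)$, chosen
independently of $u$. Each $V_i$ is open and contained in
$\overline{\PP(x_0,\Omega)}$, so it meets $\PP(x_0,\Omega)$. Lemma
\ref{propagation} then gives
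\[
 \inf_{V_i}v\le\inf_{V_i}u\le C_3:=\max_jC_{V_j}.
\]
The oscillation of $v$ on $V_i$ is at most $J/(2C_1)$, hence
$\max_Hv\le C_3+J/(2C_1)$. Inserting this in \eqref{test} we find
$J\le C_1C_3+J/2$, that is, $J\le2C_1C_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $A(y)=0$ and $b(y)=0$. As noted in Section 2, the first
derivatives of $A$ vanish at $y$, so $\LL\varphi(y)=0$ for every test function
$\varphi$. This means that $\LL^*\delta_y=0$, which is impossible when $\LL^*$
is hypoelliptic. Hence (H2$'$) holds and Theorem \ref{main} applies.
\end{proof}

\section{An example}

The equation $x_1^2\,\partial_{x_2}^2u-\partial_{x_1}u=0$ is mentioned in
\cite{KP} as one for which (H2) fails, and is handled there by adding a
variable. Theorem \ref{main} covers it as it stands: (H1$'$) follows from
H\"ormander's theorem \cite{Hor}, and $b=(-1,0)$ never vanishes.

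Take $\Omega=\,]-1,1[^2$ and $x_0=0$. Any $z\in\Omega$ with $z_1<0$ is reached
by following $Y=-\partial_{x_1}$ up to $(z_1,0)$, and then
$\pm X_2=\pm x_1^2\partial_{x_2}$. So the Harnack inequality holds on every
compact subset of $\Omega\cap\{x_1<0\}$. On the other hand, the solutions
\[
 u_k(x)=\exp\big(k^2x_1^3/3+kx_2\big),\qquad k\in\R,
\]
equal $1$ at the origin and are unbounded in $k$ at the point
$(0,\frac12)\in\overline{\PP(0,\Omega)}$. The restriction to the interior in
Theorem \ref{main} therefore cannot be removed.

\begin{thebibliography}{99}

\bibitem{Amano} K. Amano, \emph{Maximum principles for degenerate
elliptic-parabolic operators}, Indiana Univ. Math. J. \textbf{28} (1979),
545--557.

\bibitem{BBB} E. Battaglia, S. Biagi and A. Bonfiglioli, \emph{The strong
maximum principle and the Harnack inequality for a class of hypoelliptic
non-H\"ormander operators}, Ann. Inst. Fourier (Grenoble) \textbf{66} (2016),
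589--631.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack
et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es}, Ann. Inst. Fourier (Grenoble) \textbf{19} (1969), 277--304.

\bibitem{CNP} C. Cinti, K. Nystr\"om and S. Polidoro, \emph{A note on Harnack
inequalities and propagation sets for a class of hypoelliptic operators},
Potential Anal. \textbf{33} (2010), 341--354.

\bibitem{CC} C. Constantinescu and A. Cornea, \emph{Potential Theory on
Harmonic Spaces}, Springer, 1972.

\bibitem{DMNZ} H. Dietert, C. Mouhot, L. Niebel and R. Zacher, \emph{Critical
trajectories in kinetic geometry}, arXiv:2508.14868.

\bibitem{FH} J. F\"oldes and D. Herzog, \emph{The method of stochastic
characteristics for linear second-order hypoelliptic equations},
arXiv:2112.06404.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
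Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential
equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{KP} A. E. Kogoj and S. Polidoro, \emph{Harnack inequality for
hypoelliptic second order partial differential operators}, Potential Anal.
\textbf{45} (2016), 545--555; arXiv:1509.05245.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of
solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem{Moser} J. Moser, \emph{A Harnack inequality for parabolic differential
equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{NZ} L. Niebel and R. Zacher, \emph{A trajectorial interpretation of
Moser's proof of the Harnack inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
(5) \textbf{26} (2025), 605--617.

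\end{thebibliography}

\end{document}
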